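\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\ord}{ord}

\title{K3 tails and intersections of boundary divisors in the KSBA moduli of I-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo, Pearlstein, Schaffler, and Zhang attached a boundary divisor in the KSBA moduli space of surfaces with $K^2=1$, $p_g=2$, $q=0$ to each of eight exceptional unimodal singularities, and described its general point. We study these divisors at all of their points. The normalization of each one is a product, and one factor is an explicit iterated weighted blow up of a weighted projective space. We determine exactly which collections of these eight divisors and of the T-divisors of index $2$, $3$, $5$ have a surface in common. The proofs rest on a stable reduction theorem for arbitrary smoothings of all fourteen exceptional unimodal singularities.
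\end{abstract}

\maketitle

\section{Introduction}

The boundary divisors of the moduli space of stable curves are built from smaller moduli spaces, and dual graphs tell us which of them meet. For surfaces of general type, a boundary divisor is usually known only at its general point. A natural place to look for more is the $28$-dimensional moduli space $\mathbf M$ of \emph{I-surfaces}, the minimal surfaces with $K^2=1$, $p_g=2$, $q=0$. Let $\Mb$ be the normalization of its closure in the moduli space of stable surfaces \cite{KSB88,Kol23}. For each singularity type $\Sigma$ in
\[
\mathcal E=\{E_{12},E_{13},E_{14},Z_{11},Z_{12},Z_{13},W_{12},W_{13}\},
\]
Gallardo, Pearlstein, Schaffler, and Zhang \cite[Theorem~1.1]{GPSZ24} constructed an irreducible divisor $\DD_\Sigma\subseteq\Mb$. Its general point is a surface $Z\cup Y$, glued along rational curves $E\subseteq Z$ and $G\subseteq Y$, where $Y$ is a K3 hypersurface in a weighted projective space.

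Our first result extends this description to the whole of $\DD_\Sigma$. The surface $Y$ can itself acquire an exceptional unimodal point. This point is then blown up and a new hypersurface is attached, and so on. We call the resulting chains \emph{tails of type $\Sigma$} (Definition~\ref{def:tail}). The types along a tail decrease in the partial order generated by
\begin{equation}\label{eq:order}
\begin{gathered}
E_{12}\prec E_{13}\prec E_{14},\qquad Z_{11}\prec Z_{12}\prec Z_{13},\qquad Z_{11}\prec W_{12}\prec W_{13},\\
Z_{12}\prec W_{13},\qquad E_{12}\prec Z_{13}.
\end{gathered}
\end{equation}
We say that a surface \emph{lies on} a divisor if some point of the divisor parametrizes it.

\begin{theorem}\label{thm:A}
Let $\Sigma\in\mathcal E$ have Milnor number $\mu$. Every surface lying on $\DD_\Sigma$ contains a tail of type $\Sigma$, which meets the rest of the surface along a single $\PP^1$. The normalization of $\DD_\Sigma$ is isomorphic to
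\[
\mathbf T_\Sigma\times\mathbf Z_\Sigma .
\]
Here $\mathbf Z_\Sigma$ is the normalized KSBA compactification of the moduli space of the pairs $(Z,E)$, and the space of tails $\mathbf T_\Sigma$ is an explicit iterated weighted blow up of a weighted projective space of dimension $\mu-2$.
\end{theorem}

Three more divisors $\DD_1,\DD_2,\DD_3$ were found in \cite{FPRR22,CFPRR23}. Their general members have one T-singularity, of type $\frac14(1,1)$, $\frac1{18}(1,5)$, $\frac1{25}(1,14)$ respectively. Rollenske and Torres \cite{RT23} asked how the $\DD_\Sigma$ meet one another and these T-divisors, and \cite[Remark~2.9]{GPSZ24} raises the problem of relating such strata to the adjacencies of singularities. We decide which intersections are nonempty, on the entire compactification.

\begin{theorem}\label{thm:B}
Let $I\subseteq\mathcal E$ and $J\subseteq\{1,2,3\}$. There is a stable surface lying on all the divisors $\DD_\Sigma$, $\Sigma\in I$, and $\DD_j$, $j\in J$, if and only if the following hold:
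\begin{itemize}
\item[(a)] $I$ does not contain three types that are pairwise incomparable in \eqref{eq:order};
\item[(b)] if $2\in J$, then $I$ contains neither $W_{12}$ nor $W_{13}$;
\item[(c)] if $3\in J$, then $I\subseteq\{E_{12},E_{13},E_{14}\}$.
\end{itemize}
\end{theorem}

Thus any two of the $\DD_\Sigma$ meet, and the largest number of them with a common point is six. The minimal collections without a common surface are seven triples and seven pairs.

Next, we describe $\Mb$ near such intersections. Let $\NN\subseteq\Mb^{\mathrm{git}}$ be the open subset of the GIT compactification parametrizing surfaces that are semi-log canonical (slc) away from exceptional unimodal points. In \cite{GPSZ24} the map $\Mb\dashrightarrow\Mb^{\mathrm{git}}$ is extended to the general point of each $\DD_\Sigma$. We determine it over all of $\NN$.

\begin{theorem}\label{thm:C}
The map $\Mb\dashrightarrow\Mb^{\mathrm{git}}$ restricts to a proper morphism $\widetilde\NN\to\NN$ on an open subset $\widetilde\NN\subseteq\Mb$. In orbifold charts, this morphism is a sequence of weighted blow ups with smooth centers, and its exceptional locus is $\sum_\Sigma\DD_\Sigma$, which has normal crossings. In particular, $\widetilde\NN$ has finite quotient singularities. If $I$ satisfies \textup{(a)}, then the $\DD_\Sigma$ with $\Sigma\in I$ meet in $\widetilde\NN$, in codimension $|I|$.
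\end{theorem}

The local input is not specific to I-surfaces. It requires no genericity of the smoothing and covers all fourteen exceptional unimodal singularities.

\begin{theorem}\label{thm:D}
Let $\mathcal X\to\Delta$ be a flat projective family of surfaces over a disk, with $K_{\mathcal X}$ $\QQ$-Cartier and stable general fiber. Suppose that the central fiber $X$ is slc away from exceptional unimodal points of types $\Sigma_1,\dots,\Sigma_n$. Let $Z\to X$ be their weighted blow up, with exceptional divisor $E$, and suppose that $K_Z+E$ is ample. Then the stable limit is obtained by attaching tails of types $\Sigma_1,\dots,\Sigma_n$ to $Z$ along $E$.
\end{theorem}

The ampleness hypothesis is necessary for this conclusion, and it holds for every $X$ in $\NN$.

\begin{remark}
The first step of our stable reduction is the weighted blow up used in \cite{Gal13,GPSZ24}, following Hassett's treatment of plane curves \cite{Has00}. It is applied to Kunev surfaces in \cite{LSS26}. The parameter space of the hypersurfaces $Y$ is due to Pinkham and Looijenga \cite{Pin74,Loo84}, and the adjacencies of unimodal singularities were determined by Brieskorn \cite{Bri79}. Simultaneous reduction by successive blow ups was carried out for curves with ADE singularities in \cite{CML13}. The case $I=\emptyset$ of Theorem~\ref{thm:B} is incidental to our purpose. The intersections $\DD_1\cap\DD_2$ and $\DD_2\cap\DD_3$ appear in \cite{CFPRR23}, where $\DD_1\cap\DD_3$ was suspected to be empty.

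We do not classify the boundary points of $\mathbf Z_\Sigma$, and we do not treat other boundary divisors, such as the one in \cite{CFPR24}.
\end{remark}

Theorems~\ref{thm:D}, \ref{thm:C}, \ref{thm:A}, and \ref{thm:B} are proved in \S\,\ref{sec:replacement}, \S\,\ref{sec:git}, \S\,\ref{sec:structure}, and \S\,\ref{sec:intersections} respectively. The last assertion of Theorem~\ref{thm:C} is proved together with Theorem~\ref{thm:B}.

\section{Preliminaries}

\subsection{I-surfaces and their stable limits}\label{sec:Isurf}

We work over $\CC$, and local arguments are analytic. Two general facts are used throughout. The numbers $h^i(\OO)$ are constant in stable families \cite{KK10}, so every surface $S$ parametrized by $\Mb$ has $h^1(\OO_S)=0$ and $h^2(\OO_S)=2$. A stable surface or pair is determined by its normalization, the conductor, and an involution of the normalized conductor preserving the different \cite[Theorem~5.13]{Kol13}. There are only finitely many such involutions.

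The space $\Mb^{\mathrm{git}}$ parametrizes hypersurfaces $w^2=F(x,y,z)$ of degree $10$ in $\PP(1,1,2,5)$ such that $z^5$ occurs in $F$. If $F$ is not GIT stable, then the branch curve has a point of multiplicity five \cite[proof of Theorem~5.1]{GPSZ24}. So all such hypersurfaces that are slc away from exceptional unimodal points are GIT stable.

To describe the T-divisors, consider the complete intersections
\begin{equation}\label{eq:310}
X_{\tau,F}=\{xz=y^3+\tau u,\ w^2=F(x,y,z,u)\}\subseteq\PP(1,1,2,3,5),
\end{equation}
with $K=\OO(1)$. For $\tau\ne0$ they are hypersurfaces of degree $10$. By \cite[\S\,3]{FPRR22}, the divisor $\DD_1$ is the closure of the family in which $F$ has no $z^5$ term, and $\DD_2$ is the closure of the family $\tau=0$.

In \cite[\S\,3]{CFPRR23}, surfaces with a $\frac1{25}(1,14)$ point are given by fourteen equations in $\PP(1,1,2,3,4,4,5,7)$. These depend on a form of degree $10$ and on two parameters, and the vanishing of the first parameter gives $\DD_3$. When both parameters vanish, the equations describe the surface
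\begin{equation}\label{eq:1030}
\{ac=b^5,\ w^2=F(a^2,b,c^2,e)\}\subseteq\PP(1_a,2_b,9_c,10_e,15_w),
\end{equation}
embedded by $a^3,ab,b^3,c,a^2e,be,w,ae^2$. Hence the stable surfaces \eqref{eq:1030} lie on $\DD_3$. We also use the following consequence of the equations in these two papers.
\begin{itemize}
\item[(T)] A general member of $\DD_2$ or $\DD_3$ is normal. The complement of the base locus of $|K|$ is a smooth affine surface $w^2=R(y,u)$, where $R$ is cubic in $u$. The involution $w\mapsto-w$ extends to the whole surface and acts as $-1$ on $H^0(K)$. For $\DD_3$, the polynomial $R$ is monic in $u$.
\end{itemize}

\subsection{Exceptional unimodal singularities}

We recall some facts from \cite{Arn76,AGV85}. Each type $\Sigma$ in Table~\ref{tab} has a quasihomogeneous equation $f_\Sigma(\xx)$, $\xx=(x_1,x_2,x_3)$, with weights $a_1,a_2,a_3$ and degree $d=1+a_1+a_2+a_3$. A germ has type $\Sigma$ if it can be written as $f_\Sigma$ plus terms of higher weight. We call it an \emph{exceptional point}. The subscript of $\Sigma$ is the Milnor number $\mu$.

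The Milnor algebra has a monomial basis $m_1,\dots,m_{\mu-1},H$. The monomial $m_j$ has weight $d-e_j$ with $e_j>0$, and $H$ has weight $d+2$ and spans the socle. Every deformation of a point of type $\Sigma$ over a germ $(B,0)$ can be written as
\begin{equation}\label{eq:versal}
f_\Sigma+s_0H+\sum_{j=1}^{\mu-1}s_jm_j=0,\qquad s_j\in\OO_B,\quad s_1(0)=\dots=s_{\mu-1}(0)=0.
\end{equation}
The singularities of nearby fibers have modality at most one, so they are log canonical or exceptional.

\begin{table}[ht]
\caption{The fourteen exceptional unimodal singularities.}\label{tab}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c||c|c|c|c|}
\hline
$\Sigma$&$a_i$&$b_i$&$v_\Sigma$&$f_0$&$p,q$&$\Sigma$&$a_i$&$b_i$&$v_\Sigma$\\ \hline
$E_{12}$&6,14,21&2,3,7&1/42&$\beta^3+\alpha^7$&3,7&$Q_{10}$&6,8,9&2,3,9&1/18\\
$E_{13}$&4,10,15&2,4,5&1/20&$\beta(\beta^2+\alpha^5)$&2,5&$Q_{11}$&4,6,7&2,4,7&3/28\\
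$E_{14}$&3,8,12&3,3,4&1/12&$\beta^3+\alpha^8$&3,8&$Q_{12}$&3,5,6&3,3,6&1/6\\
$Z_{11}$&6,8,15&2,3,8&1/24&$\alpha(\beta^3+\alpha^4)$&3,4&$S_{11}$&4,5,6&2,5,6&2/15\\
$Z_{12}$&4,6,11&2,4,6&1/12&$\alpha\beta(\beta^2+\alpha^3)$&2,3&$S_{12}$&3,4,5&3,4,5&13/60\\
$Z_{13}$&3,5,9&3,3,5&2/15&$\alpha(\beta^3+\alpha^5)$&3,5&$U_{12}$&3,4,4&4,4,4&1/4\\
$W_{12}$&4,5,10&2,5,5&1/10&$\beta^4+\alpha^5$&4,5&&&&\\
$W_{13}$&3,4,8&3,4,4&1/6&$\beta(\beta^3+\alpha^4)$&3,4&&&&\\ \hline
\end{tabular}
\end{table}

The types in $\mathcal E$ are the double points. For them $f_\Sigma=w^2-f_0(\alpha,\beta)$. When working with the plane curve, we give $\alpha,\beta$ the coprime weights $p,q$ and write $\delta$ for the weight of $f_0$. The factor $\beta^p+\alpha^q$ corresponds to the unique singular branch of the curve.

\begin{definition}
A family of surfaces over a smooth germ $(B,0)$ is \emph{transversal} if the functions $s_1,\dots,s_{\mu-1}$, taken together for all exceptional points of the central fiber, have independent differentials. Equivalently, $T_0B$ surjects onto the direct sum of the quotients $T^1_\xi/(H)$ of the Tjurina algebras of these points $\xi$.
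\end{definition}

All terms of weight at least $d$ vanish in $T^1_\xi/(H)$. In the plane curve weights, these are the terms of weight at least $\delta$.

\subsection{Weighted blow ups}\label{sec:wbl}

Let $\pi\colon Z\to X$ be the blow up of an exceptional point with weights $a_1,a_2,a_3$. The exceptional curve $E$ is isomorphic to $\PP^1$ and passes through three cyclic quotient singularities, of orders $b_1,b_2,b_3$. The pair $(Z,E)$ is plt along $E$, the different has coefficients $1-1/b_i$, and
\[
K_Z=\pi^*K_X-2E,\qquad E^2=-v_\Sigma,\qquad v_\Sigma=\frac{d}{a_1a_2a_3}.
\]
Conversely, a normal surface singularity with the same resolution graph has type $\Sigma$ \cite{Dol74,Lau77}. The numbers $b_i$ determine $\Sigma$. Every function vanishing at the point has $\ord_E\ge a_1\ge3$.

\begin{lemma}\label{lem:nakai}
Let $A$ be an ample $\QQ$-Cartier divisor on an irreducible projective surface. Let $\pi$ be the weighted blow up of some exceptional points, with exceptional divisor $E=\sum E_i$, and let $\lambda\in\QQ_{>0}$. Suppose that some effective divisors $A_j\sim_\QQ A$ have only finitely many common points, and that $\ord_{E_i}\pi^*A_j>\lambda$ for all $i,j$. Then $L=\pi^*A-\lambda E$ is ample.
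\end{lemma}

\begin{proof}
Clearly $L\cdot E_i>0$. Given another curve $C$, choose $A_j$ not containing $\pi(C)$. The divisor $\pi^*A_j-\lambda E$ is effective with support $\pi^{-1}(\operatorname{Supp}A_j)$, which meets $C$. So $L\cdot C>0$. As $L$ is effective, also $L^2>0$, and Nakai's criterion applies.
\end{proof}

\section{Stable replacements of arbitrary degenerations}\label{sec:replacement}

In this section $\Sigma$ is any of the fourteen types, unless stated otherwise.

\subsection{Definition of the tails}\label{sec:tails}

For $\sigma\in\CC^{\mu-1}\setminus\{0\}$, put
\[
Y_\sigma=\Big\{f_\Sigma(\xx)+\sum_j\sigma_jT^{e_j}m_j(\xx)=0\Big\}\subseteq\PP(1,a_1,a_2,a_3),\qquad G=Y_\sigma\cap\{T=0\}.
\]
We call $Y_\sigma$ a \emph{hypersurface of type $\Sigma$}. It is normal and quasismooth along $G\cong\PP^1$, with $K_{Y_\sigma}\sim0$ and $G^2=v_\Sigma$. The different on $G$ has coefficients $1-1/b_i$. As for any weighted hypersurface, $H^1(\OO_{Y_\sigma}(kG))=0$ for all $k$.

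By Pinkham's theorem (\cite{Pin74}, \cite[Appendix]{Loo84}), adding any terms of lower weight to $f_\Sigma$ gives either the cone or some $Y_\sigma$. Moreover, the isomorphism classes of pairs $(Y_\sigma,G)$ are the orbits of the group of graded automorphisms of $\CC[\xx]/(f_\Sigma)$. This group is an extension by $\CC^*$ of the finite group of automorphisms of $G$ preserving the different. For $\Sigma\in\mathcal E$ that finite group is generated by $w\mapsto-w$, which fixes $\sigma$. So in this case the pairs are classified by $\PP(e_1,\dots,e_{\mu-1})$.

The first assertion of the next lemma goes back to Wirthm\"uller \cite{Wir}.

\begin{lemma}\label{lem:wirth}
The family $\{Y_\sigma\}$ is transversal at every $\sigma\ne0$. Each $Y_\sigma$ has at most one point that is not log canonical. Such a point is exceptional, with Milnor number less than $\mu$.
\end{lemma}

\begin{proof}
Put $f=f_\Sigma+\sum\sigma_jm_j$ and filter $\CC[\xx]/(\partial f)$ by degree. The associated graded algebra is the Milnor algebra of $f_\Sigma$, because the partial derivatives of $f_\Sigma$ form a regular sequence. By Euler's relation, the class of $d\cdot f$ is $\sum e_j\sigma_jm_j\ne0$. The initial ideal of $(f)$ is therefore nonzero, so it contains the socle $H$. Hence the $m_j$ span $\CC[\xx]/(f,\partial f)$, which gives transversality.

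Rescaling $\sigma$ shows that the singularities of $\{f=0\}$ occur in small deformations of $f_\Sigma$. So they are log canonical or exceptional. Their Milnor numbers add up to at most $\mu\le14$, hence at most one is exceptional. If it has Milnor number $\mu'$, then it persists on a locus of codimension $\mu'-1$ in $\CC^{\mu-1}$. This locus contains the $\CC^*$-orbit of $\sigma$, so $\mu'<\mu$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\Sigma\in\mathcal E$. Some hypersurface of type $\Sigma$ has a point of type $\Sigma'$ if and only if $\Sigma'\prec\Sigma$ in \eqref{eq:order}.
\end{lemma}

\begin{proof}
For $E_{12}\prec Z_{13}$ take the branch curve $\alpha\beta^3+(\beta+\alpha^2)^3$. For every other relation, add to the polynomial $f_0$ of $\Sigma$ those monomials of the polynomial $f_0$ of $\Sigma'$ that it does not contain.

Conversely, the Milnor number drops, and the multiplicities of the surface and of the branch curve cannot increase. This leaves two further pairs. The type $Z_{13}$ does not deform to $W_{12}$, because the tangent cone $\alpha\beta^3$ is not a limit of fourth powers. The affine branch curves of type $W_{13}$ are plane quintics. They cannot have an $E_{12}$ point, since such a point is unibranch and meets its tangent line with multiplicity at least $6$.
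\end{proof}

\begin{definition}\label{def:tail}
Let $(Y_i,G_i)$, $1\le i\le k$, be hypersurfaces of types $\Sigma_1=\Sigma,\Sigma_2,\dots,\Sigma_k$. Suppose that $Y_k$ is log canonical and that $Y_i$ has a point of type $\Sigma_{i+1}$ for $i<k$. Let $Y_i'$ be the weighted blow up of this point, with exceptional curve $E_i$. Glue $E_i$ to $G_{i+1}$, matching the differents. The surface
\[
Y_1'\cup\dots\cup Y_{k-1}'\cup Y_k,
\]
with boundary $G_1$, is a \emph{tail of type $\Sigma$}. Its \emph{last component} is $Y_k$.
\end{definition}

For types in $\mathcal E$, any two choices of gluing give isomorphic surfaces, by the involutions $w\mapsto-w$. The same applies when a tail is attached to another surface.

\subsection{Proof of ampleness}

\begin{proposition}\label{prop:ample}
Let $Y'$ be the weighted blow up of $Y_\sigma$ at an exceptional point, with exceptional curve $E$. Then $K_{Y'}+G+E=G-E$ is ample.
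\end{proposition}

\begin{proof}
Suppose that $\lambda\in\QQ_{>0}$ and that $G-\lambda E$ is nef and big. Put $c_i=\lfloor(a_i-1)\lambda\rfloor+2$. Since $K_{Y'}=-2E$, we have
\[
(a_i-1)G-c_iE=K_{Y'}+\lceil(a_i-1)(G-\lambda E)\rceil .
\]
On a normal projective surface, $H^1(K+\lceil D\rceil)=0$ for every nef and big $\QQ$-divisor $D$ \cite[Theorem~5.1]{Sak84}. As $E$ and $G$ are disjoint, it follows that there is a form $g_i\equiv x_i\pmod T$ of degree $a_i$ with $\ord_Eg_i\ge c_i$. The forms $g_1,g_2,g_3$ have no common zero on the ample curve $G$, so they have finitely many common zeros. By Lemma~\ref{lem:nakai},
\begin{equation}\label{eq:boot}
G-\lambda'E\text{ is ample for all rational }\lambda'\text{ with }0<\lambda'<\min_i c_i/a_i .
\end{equation}

Let $\varepsilon>0$ be the supremum of the $\lambda$ for which $G-\lambda E$ is ample. We have $c_i>(a_i-1)\lambda+1$. Letting $\lambda$ increase to $\varepsilon$ in \eqref{eq:boot}, we get $a_i\varepsilon\ge(a_i-1)\varepsilon+1$ for some $i$. Thus $\varepsilon\ge1$, and $G-E$ is nef.

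If the point has type $\Sigma'$, then $(G-E)^2=v_\Sigma-v_{\Sigma'}$. By Table~\ref{tab} and Lemma~\ref{lem:wirth}, this vanishes only if $(\Sigma,\Sigma')$ is $(E_{14},Z_{12})$, $(Z_{13},S_{11})$, or $(W_{13},Q_{12})$. Lemma~\ref{lem:order} excludes these pairs. So $G-E$ is big and we may take $\lambda=1$. Then $c_i=a_i+1$, and \eqref{eq:boot} applies to $\lambda'=1$.
\end{proof}

\subsection{Stable replacement of the central fiber}\label{sec:model}

Suppose that in \eqref{eq:versal} we have $s_j=t^{e_j}\sigma_j$ for $j\ge1$, where $t$ and the $\sigma_j$ are functions on the base and $\sigma$ is nowhere zero. Consider the space
\begin{equation}\label{eq:model}
TU=t,\qquad f_\Sigma(\xx)+s_0U^2H(\xx)+\sum_j\sigma_jT^{e_j}m_j(\xx)=0,\qquad(T,\xx)\ne0,
\end{equation}
and its quotient by $\CC^*$, acting on $(T,U,\xx)$ with weights $(1,-1,a_1,a_2,a_3)$. The invariant functions $U^{a_i}x_i$ map the quotient properly to the given family. This map is the weighted blow up of $\{t=\xx=0\}$, and it is an isomorphism where $t\ne0$.

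The space \eqref{eq:model} is a flat family of complete intersections, and the stabilizers are finite. So the new family is flat, with $\QQ$-Cartier canonical class. A fiber with $t=0$ is the union of $\{U=0\}=Y_\sigma$ and of $\{T=0\}$, the weighted blow up of the old fiber. They meet along $G=E$. Since $\{f_\Sigma=0\}$ is smooth away from the origin, along this curve the family is a finite quotient of $\{TU=t\}$ times a smooth curve. In particular, the fibers are slc there.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write the family near an exceptional point as in \eqref{eq:versal}, and put
\begin{equation}\label{eq:rho}
\rho=\min_{j\ge1}\ \ord(s_j)/e_j .
\end{equation}
This is finite because the general fiber is slc. After a base change $\rho$ is an integer. Let $t$ be the $\rho$-th power of a uniformizer and apply \eqref{eq:model}. If $Y_{\sigma(0)}$ is not log canonical, repeat at its exceptional point. By Lemma~\ref{lem:wirth} the process stops. The final central fiber is slc and consists of $Z$ and the tails. Its canonical class restricts to $K_Z+E$ on $Z$, to $G$ on the last components, and to $G-E$ on the others. It is ample by Proposition~\ref{prop:ample}.
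\end{proof}

\subsection{Simultaneous stable replacement}

Call a projective surface $X$ \emph{admissible} if it is slc away from exceptional points and $K_Z+E$ is ample. All families have $\QQ$-Cartier canonical class.

\begin{theorem}\label{thm:tower}
Let $\mathcal X\to(B,0)$ be a transversal family whose central fiber $X$ is admissible, with exceptional points of types $\Sigma_1,\dots,\Sigma_n$. There is a canonical sequence $\widetilde B\to B$ of weighted blow ups with smooth centers. The orbifold $\widetilde B$ carries a stable family that agrees with $\mathcal X$ off the exceptional divisor, and the following hold.
\begin{itemize}
\item[(i)] The fiber of $\widetilde B$ over $0$ is a product $\prod\mathcal T_{\Sigma_i}$, where $\mathcal T_\Sigma$ is an iterated weighted blow up of the weighted projective stack $\PP(e_1,\dots,e_{\mu-1})$ that depends only on $\Sigma$. It parametrizes the surfaces obtained by attaching tails to $Z$. Each tail occurs, and it occurs finitely many times.
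\item[(ii)] At a point of this fiber the exceptional divisor is $t_1\cdots t_r=0$ in orbifold coordinates, with one $t_i$ for each component of the tails. If that component has type $\Sigma$, then a general point of $\{t_i=0\}$ parametrizes a fiber of $\mathcal X$, blown up at a point of type $\Sigma$ and glued to a hypersurface of type $\Sigma$.
\item[(iii)] Suppose that the family remains transversal on the common zero set of some coordinate functions of $B$. Then these functions and $t_1,\dots,t_r$ are part of one coordinate system on $\widetilde B$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{One step.} Fix an exceptional point. Choose coordinates $(s_1,\dots,s_{\mu-1},s')$ on $B$, where $s'$ includes the functions $s_j$ of the other exceptional points and the functions in (iii). Let $\widehat B$ be the manifold with coordinates $(t,\sigma,s')$, $\sigma\ne0$, mapping to $B$ by $s_j=t^{e_j}\sigma_j$. Its quotient by $\CC^*$ is the blow up of $\{s_1=\dots=s_{\mu-1}=0\}$ with weights $e_j$. The family \eqref{eq:model} descends to this orbifold.

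A new exceptional point over $t=0$ lies on $Y_\sigma$. By Lemma~\ref{lem:wirth}, its functions $s_j$ have independent differentials in the $\sigma$ directions. Together with $t$ and $s'$ they are therefore part of a coordinate system, and the step can be repeated.

\emph{Independence of choices.} Take an arc in $B$ through a point of the center, whose general fiber is log canonical near our exceptional point. After base change, the proof of Theorem~\ref{thm:D} produces the relative log canonical model over a neighborhood of this point. That model is unique. At a general point of $E$ it has a transversal $A_{\rho-1}$ singularity, so the number $\rho$ in \eqref{eq:rho} does not depend on the presentation \eqref{eq:versal}.

Now consider the ideal generated by the monomials in $s_1,\dots,s_{\mu-1}$ of weight at least $k$. It consists exactly of the functions that have order at least $k\rho$ on every such arc. One inclusion is clear, and for the other it suffices to use the arcs $s_j=t^{e_j}\sigma_j$ with $\sigma$ and $s'$ constant and general. So these ideals, and hence the weighted blow up, are canonical.

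By the same uniqueness, two versions of the new family are isomorphic over $t\neq0$ and over the general point of $t=0$. They are normal, with relatively ample canonical class. Being isomorphic in codimension one, they are isomorphic.

\emph{Iteration.} For $k=14,13,\dots,10$ in turn, perform the step at all exceptional points of Milnor number $k$. If a fiber has several such points, the centers are transversal and we take the fiber product of the blow ups. By Lemma~\ref{lem:wirth}, all exceptional points that remain have Milnor number less than $k$. The local constructions glue because they are canonical.

At the end, the fibers over the preimage of $0$ are the stable surfaces of Theorem~\ref{thm:D}, so the nearby fibers are stable too. Statements (ii) and (iii) follow from the coordinates above. Each step restricts to the corresponding step for the family $\{Y_\sigma\}$, which gives the product in (i). A point of $\mathcal T_\Sigma$ is a sequence of $\CC^*$-orbits of parameters $\sigma$, one for each component. The finiteness in (i) thus follows from \S\,\ref{sec:tails}.
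\end{proof}

We write $\mathbf T_\Sigma$ for the coarse space of $\mathcal T_\Sigma$. It is a normal projective variety. For $\Sigma\in\mathcal E$, the centers in $\PP(e_1,\dots,e_{\mu-1})$ are the loci where $Y_\sigma$ has a point of type $\Sigma'\prec\Sigma$. Their strict transforms are blown up in order of decreasing Milnor number, with the weights $e_j$ of $\Sigma'$. For example,
\[
\mathbf T_{E_{12}}=\PP(4,10,12,16,18,22,24,28,30,36,42),
\]
while $\mathbf T_{E_{13}}$ requires one blow up and $\mathbf T_{E_{14}}$ requires two.

\section{Relation with the GIT compactification}\label{sec:git}

\subsection{Proof of transversality}

Let $C=\{F=0\}\subseteq\PP(1,1,2)$ be a branch curve. Let $\xi$ be an isolated singular point of $C$ other than the vertex, and suppose that the ruling through $\xi$ meets $C$ there with finite multiplicity $n$. Teissier's formula and B\'ezout's theorem give
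\begin{equation}\label{eq:teissier}
(F\cdot F_z)_\xi=\mu+n-1,\qquad F\cdot F_z=40 .
\end{equation}

\begin{proposition}\label{prop:transversal}
Every surface $X=\{w^2=F\}$ in $\NN$ is admissible and has at most two exceptional points. The family obtained by varying $F$ is transversal.
\end{proposition}

The proof begins with the usual duality argument for equisingular families, as in \cite{GK89}. One borderline case remains, and we exclude it by a residue computation in the manner of Camacho and Sad \cite{CS82}.

\begin{proof}
We may assume that there is an exceptional point $\xi$. Let $m\in\{3,4\}$ be its multiplicity on $C$. Then $m\le n\le5$, and $\mu+n-1\ge14$. A smooth curve tangent to the singular branch meets $C$ with multiplicity at least $6$, unless the type is $Z_{11}$ or $W_{12}$. In particular, $n=3$ for the types $E_k$.

\emph{Step 1: admissibility.} Suppose that $F=F_1F_2^2$ with $F_2$ not constant. Then $F_2(\xi)\ne0$, so $F_1$ is cubic in $z$ and all its components pass through $\xi$. Thus $F_1$ is reduced. But $F_1\cdot\partial_zF_1=12<14$, a contradiction. So $C$ is reduced.

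By \eqref{eq:teissier} there are at most two exceptional points, and they lie on different rulings because $3+3>5$. Choose a form $z-q_2(x,y)$ and a nonzero quadratic form in $x,y$, both vanishing at these points. They have degree $2$, finitely many common zeros, and $\ord_{E_i}\ge3$. Since $K_Z+E=\pi^*\OO(1)-E$, Lemma~\ref{lem:nakai} shows that $X$ is admissible.

\emph{Step 2: duality.} Let $\mathcal J\subseteq\OO_C$ be the ideal generated by $H$ and the partial derivatives of $F$ at the exceptional points, and trivial elsewhere. Every section of $\OO_C(k)$ is the restriction of a form. If transversality fails, then $H^1(\mathcal J(10))\ne0$. Since $\omega_C=\OO_C(6)$, there is a nonzero rational section $h$ of $\OO_C(-4)$ such that $h\mathcal J$ is regular.

Then $hF_x,hF_y,hF_z$ are restrictions of forms $A,A',P$ of degrees $5,5,4$, and $P\ne0$. The form $xA+yA'+2zP$ has degree $6$ and vanishes on $C$, so it is zero. Therefore $P$ has degree at most one in $z$.

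Choose $x$ so that the ruling $x=0$ is transversal to $C$. In the chart $x=1$, put $\theta=P\partial_y-A'\partial_z$. Along $C$ this is $h$ times the Hamiltonian field $\theta_F=F_z\partial_y-F_y\partial_z$. Hence $\theta(F)=\kappa F$ for a polynomial $\kappa$.

\emph{Step 3: a local estimate.} At an exceptional point $\xi$ the section $hH$ is regular. So $H\theta=g\theta_F+F\theta'$ for a function $g$ and a vector field $\theta'$. Applying this to $F$ gives $\kappa H=\theta'(F)$. As $H$ is not in the Jacobian ideal, $\kappa(\xi)=0$.

Use the local coordinates $\alpha,\beta$. The lowest weight part of $\theta$ preserves the ideal $(f_0)$. It is therefore a combination of the Euler field $\mathrm{Eu}=p\alpha\partial_\alpha+q\beta\partial_\beta$ and the Hamiltonian field of $f_0$. The latter has weight $\delta-p-q>p$, and a nonzero constant multiple of $\mathrm{Eu}$ would give $\kappa(\xi)\ne0$. Thus $\theta$ has weight at least $p$, and $P=\theta(y)$ has weight at least $2p$.

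It follows that on each branch at $\xi$ the order of $P$ is at least twice the multiplicity of the branch. This is clear for the singular branch. For the smooth branches, note that $P\in\mathfrak m^2$ for the types $Z_k$ and $W_k$, while for $E_{13}$ we have $P\in\mathfrak m^2+(\beta)$ and the smooth branch is tangent to $\beta=0$. By \eqref{eq:teissier}, the total order of $h=P/F_z$ at $\xi$ is at least $-\epsilon_\xi$, where
\[
\epsilon_\xi=\mu+n-1-2m .
\]
This equals $10$ for $E_{14}$ and is at most $9$ for the other types.

\emph{Step 4: degrees.} Suppose that $h$ vanishes on a component $L$ of $C$. Since $P$ is at most linear in $z$, the curve $L$ has degree $2$ and is the only such component. On the residual curve $C_1$ the section $h$ has degree $-16$, and $L\cdot C_1=8$.

At a point of $L\cap C_1$ that is not exceptional, $h$ is a multiple of the equation of $L$. Its order on $C_1$ is then at least the local intersection number. At an exceptional point $\xi\in L$, Step 3 bounds the order below by $(L\cdot C_1)_\xi-\epsilon_\xi-2$. Here $\epsilon_\xi\le9$, because $E_{14}$ is unibranch. Summing gives $-16\ge8-11-11$, which is false.

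So $h$ vanishes on no component, and $-20=\deg h\ge-\sum\epsilon_\xi$. This forces two $E_{14}$ points and equality throughout. Hence $h$ is a unit at all other points, and at each $E_{14}$ point the lowest weight part of $\theta$ is $c\,\alpha\,\mathrm{Eu}$ with $c\ne0$.

\emph{Step 5: residues.} Consider the rational form $\eta=\kappa\,dy/P$ on $C$. It is $\theta(F)/F$ times the $1$-form on $C$ dual to $\theta$, so it is unchanged if $\theta$ is rescaled.

At an affine point that is not exceptional, $\eta=(\kappa/h)\,dy/F_z$ is a regular section of $\omega_C$. The sum of its residues on the branches is zero.

At an $E_{14}$ point, let $s$ be a parameter on the branch. To leading order $\kappa=24c\alpha$ and $\theta=c\alpha\,s\partial_s$, so the residue is $24$.

At each of the five points on $x=0$, a rescaling of $\theta$ is regular and nonzero, because $h$ is a unit. The affine polynomial $F$ has a pole of order $10$ along $x=0$, so the residue is $-10$.

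The sum of the residues is $48-50\ne0$, a contradiction.
\end{proof}

\subsection{Extending the morphism from KSBA to GIT}

\begin{lemma}\label{lem:irreducible}
The locus in $\NN$ of surfaces with a point of type $\Sigma\in\mathcal E$ is irreducible. Its general member is the central fiber of one of the degenerations defining $\DD_\Sigma$.
\end{lemma}

\begin{proof}
Put the point at $y=z=0$. Suppose first that the ruling is not tangent to the singular branch. Since $q<3p$, we can take $\alpha=y$ and $\beta=z-\varphi(y)$ with $\deg\varphi\le2$, up to scalars. After an automorphism of $\PP(1,1,2)$, the form $F$ then lies in the span of the monomials of weight at least $\delta$. This is the linear system of \cite[\S\,3.1]{GPSZ24}.

Otherwise the type is $Z_{11}$ or $W_{12}$. These types are determined by the $5$-jet, and all polynomials of degree at most $5$ in $y,z$ come from forms of degree $10$. Apply a small linear change of $y,z$ to the $5$-jet of $F$, leaving the other terms unchanged. This deforms $X$ to the first case.
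\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, except for its last assertion]
Let $\widetilde\NN$ be the normalization of the closure of the graph of $\NN\dashrightarrow\Mb$. It is proper over $\NN$. A GIT stable point has a neighborhood $B/\Gamma$, where $B$ is a smooth slice and $\Gamma$ is finite. The directions along the orbit are trivial in the Tjurina algebras, so the family over $B$ is transversal by Proposition~\ref{prop:transversal}.

The space $\widetilde B$ of Theorem~\ref{thm:tower} is canonical, so $\Gamma$ acts on it. By Theorem~\ref{thm:tower}(i), the coarse space of $\widetilde B/\Gamma$ maps finitely and bimeromorphically to the closure of the graph. Being normal, it is the preimage of $B/\Gamma$ in $\widetilde\NN$.

The projection $\widetilde\NN\to\Mb$ is birational. It has finite fibers, because $X$ is recovered by contracting the conductor curves on a component of the stable surface. By Zariski's Main Theorem it is an open immersion.

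By Theorem~\ref{thm:tower}(ii) and Lemma~\ref{lem:irreducible}, the exceptional divisor has normal crossings and has one irreducible component for each $\Sigma\in\mathcal E$. That component contains the general point of $\DD_\Sigma$, so it equals $\DD_\Sigma\cap\widetilde\NN$.
\end{proof}

\section{Structure of the boundary divisors}\label{sec:structure}

\subsection{The product decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A general surface $Z\cup Y$ on $\DD_\Sigma$ determines the pairs $(Y,G)$ and $(Z,E)$, and is determined by them. By \S\,\ref{sec:tails} and \S\,\ref{sec:git}, this gives a birational map between $\mathbf T_\Sigma\times\mathbf Z_\Sigma$ and the normalization of $\DD_\Sigma$.

Let $((Y,G),(Z,E),S)$ be any point in the closure of its graph. Approach it along an arc of general points. After a base change we get a stable family $\mathcal S$ with central fiber $S$. The normalization of $\mathcal S$, with its conductor, is a disjoint union of two stable families of pairs. By uniqueness of stable limits, their central fibers are $(Y,G)$ and $(Z,E)$. So $S$ and $(Y,G)\sqcup(Z,E)$ have the same normalization as pairs.

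By \S\,\ref{sec:Isurf} and Theorem~\ref{thm:tower}(i), each side thus determines the other up to finitely many choices. Both projections from the closure of the graph are finite and birational, with normal targets. Hence both are isomorphisms.

It remains to describe $S$ along $G$. The curve $G$ is glued to a conductor curve $E$ with the same different, whose coefficients are less than $1$. By inversion of adjunction, the normalization of $S$ is plt along $G$ and $E$. So these curves are smooth and disjoint from the rest of the conductor. Therefore
\begin{equation}\label{eq:split}
S=S'\cup Y,\qquad S'\cap Y=E=G\cong\PP^1,
\end{equation}
where $Y$ is a tail of type $\Sigma$.
\end{proof}

We record one more consequence of this proof. Along $G$, the index one covers of $S$ have normal crossings. So those of $\mathcal S$ have the form $TU=h$, where $h$ is a function on the double curve and the base. The double curve persists in the general fiber, so $h=0$ and the family is locally trivial along it. Thus \emph{the singularities of $S'$ along $E$ and the number $E^2=-v_\Sigma$ are those of the weighted blow up of a point of type $\Sigma$}.

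\subsection{Contracting a tail}

\begin{lemma}\label{lem:contract}
Let $S=S'\cup Y$ lie on $\DD_\Sigma$, as in \eqref{eq:split}. Let $\mathcal S\to\Delta$ be a stable family with central fiber $S$ and normal general fiber. Then $Y$ can be contracted to a point $\xi$, giving a flat family $\mathcal X\to\Delta$ whose central fiber $X$ has a singularity of type $\Sigma$ at $\xi$. Some global section of $\omega_{\mathcal X/\Delta}$ does not vanish at $\xi$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the last component, let $S''$ be the rest of $S$, and let $t$ be the coordinate on $\Delta$. Along $G_k$, the index one covers of $\mathcal S$ are $TU=t^nh$, with $h|_{G_k}\not\equiv0$. The restrictions of $h$ form a section of the product of the two orbifold normal bundles of $G_k$. This product has degree $v_{\Sigma_k}-v_{\Sigma_k}=0$, so $h$ is a unit. Hence $Y_k$ is $\QQ$-Cartier, and division by $t^j$ gives
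\[
\OO_{\mathcal S}(-jY_k)/\OO_{\mathcal S}(-(j+1)Y_k)\cong\OO_{Y_k}(\lfloor j/n\rfloor G_k)\qquad(j\in\mathbb Z).
\]
By Grauert's criterion there is a contraction $\pi$ of $Y_k$ to a normal point. The sheaves on the right have no $H^1$, so $R^1\pi_*\OO(Y_k)=0$ by the theorem on formal functions.

Since $\OO(Y_k)\cong\OO(-S'')$, the map $\pi_*\OO_{\mathcal S}\to\pi_*\OO_{S''}$ is surjective. A function in its kernel is constant on $Y_k$, hence zero there, so the kernel is generated by $t$. Thus the new central fiber is $S''$ with the curve $G_k$ contracted to a normal point. By \S\,\ref{sec:wbl}, this point has type $\Sigma_k$. If $k>1$, the component $Y'_{k-1}$ has become $Y_{k-1}$, and we repeat the argument. This constructs $\mathcal X$.

The Mayer--Vietoris sequence of \eqref{eq:split} gives $H^1(\OO_{S'})=0$. It also gives $h^2(\OO_{S'})\le1$, since $h^2(\OO_Y)\ge h^2(\OO_{Y_k})=1$. The first fact implies $H^1(\OO_X)=0$, so $h^0(\omega_X)=\chi(\OO_X)-1=2$. The family is Cohen--Macaulay and $h^0(\omega)$ is constant, so all sections of $\omega_X$ extend.

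A section of $\omega_X$ vanishing at $\xi$ has $\ord_E\ge3$. As the discrepancy of $E$ is $-2$, it defines a section of $\omega_{S'}$. Since $h^0(\omega_{S'})\le1$, not all sections vanish at $\xi$.
\end{proof}

\section{Intersections of the boundary divisors}\label{sec:intersections}

\subsection{The obstruction from the geometric genus}

\begin{proposition}\label{prop:three}
No surface lies on three divisors $\DD_\Sigma$ with pairwise incomparable types.
\end{proposition}

\begin{proof}
Such a surface $S$ would contain three tails, by Theorem~\ref{thm:A}. The last component of a tail has one conductor curve, and each other component has two. Starting from the last component, the gluing in $S$ therefore determines the preceding components one at a time. So if two tails have the same last component, one is a final segment of the other. Their types are then comparable, by Lemma~\ref{lem:order} and because the different on $G_i$ determines $\Sigma_i$.

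Hence the three last components are distinct. Each has $h^2(\OO)=1$. The map from $\OO_S$ to the direct sum of their structure sheaves has cokernel of dimension at most one, so it is surjective on $H^2$. This contradicts $h^2(\OO_S)=2$.
\end{proof}

\subsection{The obstruction from the elliptic pencil}

\begin{proposition}\label{prop:elliptic}
If a surface lies on $\DD_\Sigma$ and $\DD_2$, then $\Sigma\ne W_{12},W_{13}$. If a surface lies on $\DD_\Sigma$ and $\DD_3$, then $\Sigma\in\{E_{12},E_{13},E_{14}\}$.
\end{proposition}

\begin{proof}
Write the surface as the central fiber of a stable family $\mathcal S\to\Delta$ whose other fibers are as in (T). After a base change, $y$ and $u$ are meromorphic functions on $\mathcal S$, and the involution extends to an involution $\iota$ of $\mathcal S$. It acts as $-1$ on $H^0(\omega_S)$. This space contains a section supported on the last component of the tail. So $\iota$ preserves that component, and hence the tail.

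Let $(\mathcal X,\xi)$ be as in Lemma~\ref{lem:contract}. Then $\iota$ acts on $\mathcal X$ and fixes $\xi$. For $t\ne0$, a fixed small neighborhood of $\xi$ misses the base locus of $|K_{X_t}|$. So the Milnor fiber $M$ lies in the affine surface $w^2=R(y,u)$.

\emph{Step 1: the involution at $\xi$.} Write $\mathcal X$ locally as $\Phi(\xx,t)=0$, with $\iota$ acting linearly on $\xx$ and $\iota^*\Phi=\pm\Phi$. The quadratic part of $\Phi(\xx,0)$ is the square of a nonzero linear form, so the sign is $+$. A generator of $\omega$ is anti-invariant, so $\det\iota=-1$.

The link of $\xi$ is a rational homology sphere, so the intersection form on $H_2(M,\QQ)$ is nondegenerate. The same then holds on the invariant part $H_2(M/\iota,\QQ)$. But $M/\iota$ is an open subset of $\CC^2$, so its intersection form is zero. Hence $b_2(M/\iota)=0$ and $\chi(M/\iota)=1$.

If $\iota=-1$, then it acts freely on the smooth surface $M$ and $\mu+1=2$, which is absurd. So $\iota$ is a reflection, say $x_1\mapsto-x_1$. The quotient of $(X,\xi)$ is a normal hypersurface germ with Milnor number $b_2(M/\iota)=0$, so it is smooth. Therefore $\mathcal X$ is locally given by
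\[
x_1^2=f(\alpha,\beta,t),\qquad f(\alpha,\beta,0)=f_0+\text{terms of higher weight}.
\]
For each $t\ne0$, the functions $(y,u)$ embed a fixed ball in the $(\alpha,\beta)$-plane into $\CC^2$, and $\{f=0\}$ is the preimage of $\{R=0\}$.

\emph{Step 2: the pencil near $\xi$.} Write $y=y(0,0,t)+t^l\psi$, where $l\in\mathbb Z$ and $\psi$ is holomorphic and not divisible by $t$. Let $g$ be the lowest weight part of $\psi(\alpha,\beta,0)$, of weight $N>0$. Take $\lambda$ small and then $t\ne0$ much smaller. The functions
\[
\lambda^{-N}\psi(\lambda^p\alpha,\lambda^q\beta,t)\quad\text{and}\quad\lambda^{-\delta}f(\lambda^p\alpha,\lambda^q\beta,t)
\]
approximate $g$ and $f_0$ on any given compact set. The level sets of $\psi$ embed into lines $y=\text{const}$. So every compact piece of the smooth curve $C_g=\{g=1\}$ is planar, and all components of $C_g$ are rational. The curve $C_g$ meets $\{f_0=0\}$ transversally, and $R$ is cubic in $u$. So there are at most three intersection points.

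Up to a constant, $g=\alpha^i\beta^j\prod_\nu(\beta^p-c_\nu\alpha^q)^{k_\nu}$ with distinct $c_\nu\ne0$. Suppose that $k=\sum k_\nu>0$, so that $N=pi+qj+pqk$. The function $\beta^p/\alpha^q$ has degree $N$ on the smooth completion of $C_g$. Its fibers over $\infty$, $0$, and $c_1$ have
\[
\gcd(i,j+pk)\le\frac Nq,\qquad\gcd(j,i+qk)\le\frac Np,\qquad\gcd(N,k_1)\le\frac N{pq}
\]
points respectively. By Riemann--Hurwitz, the Euler characteristic of the completion is at most $N\big(\frac1p+\frac1q+\frac1{pq}-1\big)\le0$. This contradicts rationality, so $g=\alpha^i\beta^j$.

Now $C_g$ meets the singular branch of $\{f_0=0\}$ in $pi+qj$ points, so $pi+qj\le3$. This excludes $W_{12}$. For $W_{13}$ it forces $g=\alpha$, and the branch $\beta=0$ gives a fourth point. So $W_{13}$ is excluded too. For the types $Z_k$ we get $g=\alpha$. Indeed, the only other candidate is $g=\beta$ for $Z_{12}$, where the branch $\alpha=0$ gives a fourth point.

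\emph{Step 3: the monic case.} Suppose that the type is $Z_k$ and that $R$ is monic in $u$. By Step 2 we may take $\psi$ as the coordinate $\alpha$. Write $u=u(\alpha,0,t)+t^{l'}\beta'$, with $\beta'$ holomorphic and not divisible by $t$. The function $\partial\beta'/\partial\beta$ is not divisible by $t$ and has no zeros with $t\ne0$. So it is a unit, and we may take $\beta'$ as the coordinate $\beta$. These changes only rescale the coefficients of $f_0$.

In the new coordinates $R=t^{3l'}\beta^3+\sum_{j\le2}r_j(\alpha,t)\beta^j$. Also, $R$ equals $f$ times a unit and a power of $t$. Hence $f_0$ has no term $\alpha\beta^3$, contrary to Table~\ref{tab}.
\end{proof}

\subsection{Construction of common surfaces}

\begin{lemma}\label{lem:lies}
Let $X=X_{\tau,F}$ as in \eqref{eq:310} be admissible, with exceptional points of types in $\mathcal E$. Suppose that $F$ has no $z^5$ term and that varying the other coefficients of $F$ gives a transversal family. Let $S$ be obtained by attaching tails to $Z$. Then $S$ lies on $\DD_1$ and on $\DD_\Sigma$ for every type $\Sigma$ of a component of the tails. If $\tau=0$, then $S$ also lies on $\DD_2$.
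\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tower} to the family of all $(\tau,F)$, and let $\gamma$ be the coefficient of $z^5$. By (iii), the functions $\tau,\gamma,t_1,\dots,t_r$ have independent differentials at the point parametrizing $S$. General points of $\{\gamma=0\}$ and of $\{\tau=0\}$ give surfaces on $\DD_1$ and $\DD_2$ respectively. At a general point of $\{t_i=0\}$ we have $\tau\gamma\ne0$, so the underlying surface is in $\NN$. By (ii) and \S\,\ref{sec:git}, the stable surface there lies on the corresponding $\DD_\Sigma$. The lemma follows by taking limits.
\end{proof}

The first two examples satisfy the hypotheses of this lemma.

\begin{example}[$E_{14}+W_{13}$ and $Z_{13}+W_{13}$]\label{ex:W}
In the chart $x=1$ of $\PP(1,1,2)$, put $r=z-1$ and
\begin{align*}
F_1&=z^3y^4-4rz^2y^3+6r^2y^2-4r^3y+r^4+5r^4y,\\
F_2&=(y-r)^4+r^3y(y-r)+r^3y^2(y+r).
\end{align*}
At $[0:1:0]$ the lowest weight parts are $z^3+6x^8$ and $xz^3+x^6$, of types $E_{14}$ and $Z_{13}$. At $y=r=0$, with $\ell=y-r$, they are $\ell^4-7r^4\ell$ and $\ell^4+r^4\ell$, of type $W_{13}$. The coefficients of $z^4$ are $x(x+5y)$ and $x^2-xy+y^2$. They have distinct roots, so both surfaces have a $\frac14(1,1)$ point over the vertex.

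We have $F_i|_{r=0}=y^4$ and $F_i|_{y=0}=r^4$, and $x$ does not divide the form $F_i$. So no ruling is a component, and every component passes through the $W_{13}$ point. In particular, the curve is reduced. By \eqref{eq:teissier}, any further singular point has $\mu\le40-16-16=8$, and so is simple. Admissibility now follows as in Step 1 of Proposition~\ref{prop:transversal}.

All monomials of weight less than $\delta$ at $[0:1:0]$ come from forms of degree $10$ without $z^5$. The forms $r^iy^j$ with $i\le4$, $j\le2$, together with $z^2y^3$ and $rz^2y^3$, have weight at least $\delta$ there. Their leading terms at $y=r=0$ span all forms of degree at most $3$, the quartics modulo $\ell^4$, and the quintics modulo $\ell$. So they span the local ring modulo terms of weight at least $16$. This proves transversality.
\end{example}

\begin{example}[$E_{14}+Z_{13}$ with $\tau=0$]\label{ex:EZ}
In the chart $x=1$, where $z=y^3$, take
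\[
F=yu^3+y^3(y-1)^3u^2+y^6(y-1)^8 .
\]
There is a $Z_{13}$ point at $(y,u)=(0,0)$ and an $E_{14}$ point at $(1,0)$. These are the only singular points with $y\in\{0,1\}$. The discriminant in $u$ is $-y^{14}(y-1)^{16}(4y^2-4y+27)$, so the chart contains no others.

In the orbifold chart $z=1$, where $x=y^3$, the equation is
\[
w^2=yu^3+(1-y^2)^3u^2+y^2(1-y^2)^8 .
\]
Its only singular point on $y=0$ is a node, which gives a $\frac14(1,1)$ point. At the remaining point $[0:0:0:1:0]$ the second equation eliminates $y$, and we get a quotient of an $A_5$ singularity. Lemma~\ref{lem:nakai}, applied to the forms $u$ and $y(y-x)$, shows that the surface is admissible.

As $F$ varies without a $z^5$ term, the coefficients of $1,u,u^2,u^3$ are arbitrary polynomials in $y$ of degrees at most $14,10,6,1$. The terms of weight less than $\delta$ at the two points prescribe jets of these polynomials of total lengths $6+8$, $5+6$, $3+3$, $1+0$. Transversality follows by interpolation.
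\end{example}

\begin{example}[$E_{14}$ and the three T-divisors]\label{ex:E}
In $\PP(1,2,9,10,15)$ consider
\[
ac=\nu_0e+\nu_1b^5,\qquad w^2=e^3+b^{15}+a^{14}b^8+c^2be+\sum_{j=1}^{13}s_jm_j .
\]
Here the $m_j$ are the monomials in $b,e$ for the type $E_{14}$, homogenized by positive powers of $a^2$. Let $X$ be the fiber over $\nu=s=0$. Only finitely many of its points have nontrivial stabilizers, and the canonical class of the family is $\OO(3)$.

The surface $X$ has two components. Along $a=c=0$ it is a finite quotient of a normal crossing surface. The chart $a=1$ is $w^2=e^3+b^8+b^{15}$, whose only singularity is an $E_{14}$ point. The chart $c=1$ is a finite quotient of $w^2=e^3+b^{15}+be$, whose only singularity is a node. Lemma~\ref{lem:nakai}, applied to $b$ and $e$ on the component $c=0$, shows that $X$ is admissible. The family is transversal already for $\nu=0$.

Let $S$ be obtained by attaching a tail with components of types $E_{14},E_{13},E_{12}$. By Theorem~\ref{thm:tower}(iii), the functions $\nu_0,\nu_1,t_1,t_2,t_3$ are part of a coordinate system at the corresponding point. A general point of $\{\nu_0=0\}$ gives a surface \eqref{eq:1030}, so $S$ lies on $\DD_3$.

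If $\nu_0=\nu_1\ne0$, we can eliminate $e=ac/\nu_0-b^5$, and the term $b^{15}$ cancels. The substitution $(x,y,z,u)=(a^3,ab,b^3,c)$ identifies the fiber with a surface $X_{0,F}$ without $z^5$ term. For $s=0$ and small $\nu$, it satisfies the hypotheses of Lemma~\ref{lem:lies}. Letting $\nu\to0$ in the stratum $t_1=t_2=t_3=0$, we find that $S$ also lies on $\DD_1$, $\DD_2$, $\DD_{E_{12}}$, $\DD_{E_{13}}$, and $\DD_{E_{14}}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B} and of the last assertion of Theorem~\ref{thm:C}]
The conditions are necessary by Propositions~\ref{prop:three} and \ref{prop:elliptic}. Suppose that they hold. By Lemma~\ref{lem:order}, every chain in \eqref{eq:order} is the sequence of types of some tail.

If $3\in J$, use Example~\ref{ex:E}. If $3\notin J$ and $I$ contains no type $W_k$, use Lemma~\ref{lem:lies} and Example~\ref{ex:EZ}, with the chains $(E_{14},E_{13},E_{12})$ and $(Z_{13},Z_{12},Z_{11})$.

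In the remaining case $J\subseteq\{1\}$. By (a) and Dilworth's theorem, $I$ is contained in the union of two distinct maximal chains. We may assume that their maximal elements differ. Indeed, if both start at $Z_{13}$, we can replace $(Z_{13},E_{12})$ by $(E_{14},E_{13},E_{12})$. If both start at $W_{13}$, we can replace $(W_{13},Z_{12},Z_{11})$ by $(Z_{13},Z_{12},Z_{11})$. One of the chains starts at $W_{13}$, so Lemma~\ref{lem:lies} and Example~\ref{ex:W} apply. This proves Theorem~\ref{thm:B}.

By transversality, the surfaces of Examples~\ref{ex:W} and \ref{ex:EZ} deform to surfaces with the same two exceptional points, with $\tau\ne0$, and with a $z^5$ term. These are in $\NN$. Attaching the same tails gives a point of $\widetilde\NN$ on every $\DD_\Sigma$ with $\Sigma\in I$. The intersection has codimension $|I|$ there because the divisors have normal crossings.
\end{proof}

\begin{thebibliography}{CFPRR23}

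\bibitem[Arn76]{Arn76} V. I. Arnold, \emph{Local normal forms of functions}, Invent. Math. 35 (1976).

\bibitem[AGV85]{AGV85} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[Bri79]{Bri79} E. Brieskorn, \emph{Die Hierarchie der 1-modularen Singularit\"aten}, Manuscripta Math. 27 (1979).

\bibitem[CS82]{CS82} C. Camacho, P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).

\bibitem[CML13]{CML13} S. Casalaina-Martin, R. Laza, \emph{Simultaneous semi-stable reduction for curves with ADE singularities}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[CFPRR23]{CFPRR23} S. Coughlan, M. Franciosi, R. Pardini, J. Rana, S. Rollenske, \emph{On T-divisors and intersections in the moduli space of stable surfaces $\overline{\mathfrak M}_{1,3}$}, J. Lond. Math. Soc. 107 (2023); arXiv:2111.12425.

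\bibitem[CFPR24]{CFPR24} S. Coughlan, M. Franciosi, R. Pardini, S. Rollenske, \emph{2-Gorenstein stable surfaces with $K_X^2=1$ and $\chi(X)=3$}, arXiv:2409.07854.

\bibitem[Dol74]{Dol74} I. Dolgachev, \emph{Conic quotient singularities of complex surfaces}, Funct. Anal. Appl. 8 (1974).

\bibitem[FPRR22]{FPRR22} M. Franciosi, R. Pardini, J. Rana, S. Rollenske, \emph{I-surfaces with one T-singularity}, Boll. Unione Mat. Ital. 15 (2022); arXiv:2012.05838.

\bibitem[Gal13]{Gal13} P. Gallardo, \emph{A note on graded hypersurface singularities}, arXiv:1310.6734.

\bibitem[GPSZ24]{GPSZ24} P. Gallardo, G. Pearlstein, L. Schaffler, Z. Zhang, \emph{Unimodal singularities and boundary divisors in the KSBA moduli of a class of Horikawa surfaces}, Math. Nachr. 297 (2024); arXiv:2209.08877.

\bibitem[GK89]{GK89} G.-M. Greuel, U. Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. 69 (1989).

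\bibitem[Has00]{Has00} B. Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. 520 (2000).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KK10]{KK10} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem[Lau77]{Lau77} H. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. 99 (1977).

\bibitem[LSS26]{LSS26} Y. Lee, E. Scattone, L. Schaffler, \emph{K3 tails in the KSBA moduli of Kunev surfaces}, arXiv:2611.17149.

\bibitem[Loo84]{Loo84} E. Looijenga, \emph{The smoothing components of a triangle singularity. II}, Math. Ann. 269 (1984).

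\bibitem[Pin74]{Pin74} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[RT23]{RT23} S. Rollenske, D. Torres, \emph{I-surfaces from surfaces with one exceptional unimodal point}, arXiv:2305.01316.

\bibitem[Sak84]{Sak84} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. 51 (1984).

\bibitem[Wir]{Wir} K. Wirthm\"uller, \emph{Universell topologisch triviale Deformationen}, thesis, Universit\"at Regensburg.

\end{thebibliography}

\end{document}
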